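# Potential-Independent Bounds on Heterotic Warm Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent numerical study of an axion and a dilaton coupled to a hot gauge sector found that warm inflation tends to follow the axion direction. We replace this tendency by inequalities that hold for any scalar potential and do not assume slow roll. In a weakly coupled plasma near equilibrium, a dilaton that does not oscillate supplies less than 2% of the entropy of sixty warm e-folds, however strong its coupling. The ratio $T/H$ obeys a ceiling, which exact two-field solutions attain up to small explicit corrections. For heterotic couplings the axion fails as well. If the gauge kinetic function of the Kähler modulus is holomorphic with positive real part, a classical gauge bath can be maintained only when $-\dot H/H^2$ averages at least $3/4$, with no assumption of linear response or thermalization. We quantify how a running coupling and a negative threshold correction weaken this bound.

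## 1 Introduction

In warm inflation (WI) the inflaton continuously heats a bath whose temperature stays above the Hubble rate [2]. The couplings that produce the friction tend to spoil the flatness of the potential [3]. An axion coupled to a Yang–Mills plasma avoids this difficulty [4], and the couplings for which its slow-roll temperature exceeds $H$ are known [5].

String theory supplies such axions, each paired with a scalar that controls the gauge coupling. Berera et al. [1] obtained a two-field model of this kind from the heterotic string and scanned it numerically for quadratic potentials. The axion dominated at the end of about 81% of their warm runs, and they concluded that thermal corrections disfavour the dilaton over most of the parameter space. Exceptions remained. One was their only benchmark with the true heterotic couplings, which is driven by the dilaton.

Other work has constrained the axion alone. Zell [6] excluded strongly dissipative slow roll when the potential has the periodicity of the gauge coupling (see also [7]). Ghoshal and Strumia [8] and Mojahed [9] derived potential-independent relations for a stationary bath. These show that sphaleron friction is normally used well beyond the range where its linearity has been tested. A conclusive analysis of the heterotic model should therefore not rest only on the linear friction law.

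In this paper we bound the heating by both fields, for arbitrary potentials and time dependence. We first resum the dependence of the plasma on the dilaton, building on the known relation between modulus damping and bulk viscosity [10, 11]. We then obtain three results:

- The entropy produced by the dilaton is bounded independently of its coupling, eq. (5.2).
- The ratio $T/H$ and the number of warm e-folds obey optimal bounds, eqs. (5.5) and (5.6).
- Beyond linear response, holomorphy limits the heating of any classical gauge field, eqs. (3.3) and (5.12).

Section 2 introduces the model, section 3 bounds its heterotic couplings, and section 4 derives the dissipation terms. The main results are in section 5. We comment on perturbations in section 6 and conclude in section 7. Throughout, $M$ is the reduced Planck mass, a prime denotes $d/dN_e$ with $N_e=\ln a$, and $\epsilon=-\dot H/H^2$. The average of $\epsilon$ over a stage is $\bar\epsilon=\ln(H_i/H_f)/\Delta N_e$.

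## 2 Motivation

The model of [1] contains an $SU(N)$ gauge field, a dilaton $\chi$ and an axion $\phi$:

$$
\mathcal L=\frac{M^2}{2}R-\frac12(\partial\chi)^2-\frac12e^{-\lambda_1\chi/M}(\partial\phi)^2-V-\frac{1+y}{4}F^a_{\mu\nu}F^{a\mu\nu}-\frac{\lambda_4\phi}{M}\epsilon^{\mu\nu\rho\sigma}F^a_{\mu\nu}F^a_{\rho\sigma},
\tag{2.1}
$$

where $y=-4\lambda_2e^{\lambda_3\chi/M}$. The entropy density used there can be written as

$$
s=h_0T^3(1+cy),\qquad h_0=\frac{4\pi^2}{45}(N^2-1),\qquad c=\frac{5N\alpha}{4\pi}.
\tag{2.2}
$$

Rescaling the gauge field shows that the physical coupling is $\alpha/(1+y)$. To first order in this coupling, the entropy is therefore $h_0T^3[1-c/(1+y)]$, which lies below the ideal-gas value. Equation (2.2) is its linearization in $y$, with the constant $-c$ dropped.

The distinction matters. The two benchmarks of [1] in which $\chi$ dominates the dissipation are their figures 1 and 3. The quoted initial data give $s/(h_0T^3)\simeq7\times10^3$ and $8\times10^3$, corresponding to $y\simeq6\times10^4$ and $7\times10^4$. Both lie far outside the range of the linearization.

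We will keep the full dependence on the moduli, in the wider class

$$
\mathcal L=\frac{M^2}{2}R-\frac12G_{IJ}\partial\varphi^I\!\cdot\partial\varphi^J-V(\varphi)-\frac{{\rm Re}\,\mathcal F}{4}F^a_{\mu\nu}F^{a\mu\nu}+\frac{{\rm Im}\,\mathcal F}{8}\epsilon^{\mu\nu\rho\sigma}F^a_{\mu\nu}F^a_{\rho\sigma}.
\tag{2.3}
$$

Here $G_{IJ}$ is any positive metric and $\mathcal F(\varphi)$ is a complex function. The scalars are homogeneous and the universe is flat and expanding. For any bath obeying the null energy condition, the equation for $\dot H$ gives

$$
|\dot\varphi|^2\equiv G_{IJ}\dot\varphi^I\dot\varphi^J\le2\epsilon M^2H^2 .
\tag{2.4}
$$

The potential does not appear in this inequality, and so it will not appear in our bounds.

## 3 Heterotic string origin of the couplings

For $K=-M^2\sum_i\kappa_i\ln(T_i+\bar T_i)$, the squared length of a tangent vector is

$$
|v|^2=\frac{M^2}{2}\sum_i\kappa_i\frac{|v_i|^2}{({\rm Re}\,T_i)^2}.
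$$

The construction in [1] has the four-dimensional dilaton $S$, with $\kappa=1$, and one Kähler modulus $\mathcal T$, with $\kappa=3$. There $S$ is frozen, and $\chi$ and $\phi$ parametrize $\mathcal T$. We define $k=2/\min_i\kappa_i$ over the dynamical moduli. Thus $k=2/3$ if $S$ is frozen and $k=2$ otherwise.

We measure the strength of the coupling to the gauge field by

$$
\lambda=M\sup_{v\neq0}\frac{|d\mathcal F(v)|}{|v|\,{\rm Re}\,\mathcal F}.
\tag{3.1}
$$

### 3.1 Linear threshold correction

Take $\mathcal F=S+\beta\mathcal T$, so that $y=\beta\,{\rm Re}\,\mathcal T/{\rm Re}\,S>-1$. The Cauchy–Schwarz inequality gives

$$
\lambda^2=\frac{2+\frac23y^2}{(1+y)^2},
\tag{3.2}
$$

with the term $2$ absent when $S$ is frozen. For $y\ge0$ we have $\lambda^2\le k$, however large $\beta$ is. A large threshold correction strengthens the coupling to $F\tilde F$, but it strengthens the gauge kinetic term in the same proportion.

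### 3.2 General holomorphic gauge kinetic function

This limit is a consequence of holomorphy. Suppose that $\mathcal F$ is holomorphic with ${\rm Re}\,\mathcal F>0$ whenever each modulus is within a distance $D$ of its present value, measured with the metric $|dT_i|/{\rm Re}\,T_i$.

The map $\psi_i(z)=T_i+2z\,{\rm Re}\,T_i/(1-z)$ sends the disc $|z|<R_D\equiv\tanh(D/2)$ onto this neighbourhood of $T_i$. Given $v$, set $m=\max_i|v_i|/{\rm Re}\,T_i$ and $e_i=v_i/(m\,{\rm Re}\,T_i)$, so that $|e_i|\le1$.

The function $\Phi(z)=\mathcal F\big(\psi_i(e_iR_Dz)\big)$ is then holomorphic on the unit disc with positive real part. The Schwarz–Pick lemma states that such a function obeys $|\partial_z\Phi(0)|\le2\,{\rm Re}\,\Phi(0)$. Since $\partial_z\Phi(0)=2R_D\,d\mathcal F(v)/m$ and $m\le\sqrt k\,|v|/M$, we obtain

$$
\boxed{\ \lambda\le\sqrt k\,\coth(D/2).\ }
\tag{3.3}
$$

If ${\rm Re}\,\mathcal F$ is positive everywhere, then $\lambda\le\sqrt k$. A much larger value is possible only close to a locus where the gauge coupling diverges or $\mathcal F$ is singular.

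## 4 Dissipation terms with a resummed gauge coupling

As in [1], the bath is a pure Yang–Mills plasma. We match $\mathcal F$ at a fixed scale $\mu_0\le M$ and use one-loop running, with $b=11N/3$. The plasma then depends on the scalars only through

$$
\Lambda=\mu_0\,e^{-8\pi^2{\rm Re}\,\mathcal F/b},\qquad\theta=8\pi^2\,{\rm Im}\,\mathcal F .
\tag{4.1}
$$

Instanton effects are negligible at weak coupling, so the pressure has the form $p=T^4P(T/\Lambda)$. Hence $-\partial p/\partial\ln\Lambda=\rho-3p$, and the first law reads $d\rho=T\,ds+(\rho-3p)\,d\ln\Lambda$.

A varying $\Lambda$ can be made constant by the Weyl transformation $g_{\mu\nu}\to(\Lambda/\Lambda_0)^2g_{\mu\nu}$. This holds up to four-derivative anomaly terms [12], which we drop along with other higher-derivative terms. In the new frame the scale factor is proportional to $a\Lambda$, and ordinary viscous hydrodynamics applies. Transforming back, the viscous pressure is

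$$
\Pi=-3\zeta W,\qquad W=H+\dot\Lambda/\Lambda ,
\tag{4.2}
$$

where $\zeta$ is the bulk viscosity. The operator conjugate to $\ln\Lambda$ is the trace $\rho-3p-3\Pi$. The force conjugate to $\theta$ is $\Gamma_{\rm sph}\dot\theta/2T$, where $\Gamma_{\rm sph}$ is the sphaleron rate [4]. Parity forbids a mixed term. The background equations are therefore

$$
G_{IJ}(D_t+3H)\dot\varphi^J+V_{,I}+(\rho-3p-3\Pi)\,\partial_I\ln\Lambda+\frac{\Gamma_{\rm sph}}{2T}\dot\theta\,\partial_I\theta=0,
\tag{4.3}
$$

$$
3M^2H^2=\tfrac12|\dot\varphi|^2+V+\rho,\qquad-2M^2\dot H=|\dot\varphi|^2+Ts+\Pi,
\tag{4.4}
$$

$$
T(\dot s+3Hs)=\frac{\Gamma_{\rm sph}}{2T}\dot\theta^2+9\zeta W^2 .
\tag{4.5}
$$

The last equation follows from the first law and

$$
\dot\rho+3H(\rho+p+\Pi)=(\rho-3p-3\Pi)\frac{\dot\Lambda}{\Lambda}+\frac{\Gamma_{\rm sph}\dot\theta^2}{2T}.
$$

Equation (4.3) contains the thermal potential of [13] and the modulus friction of [10, 11].

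It is convenient to measure temperature through the entropy. We define

$$
\tau=(s/h_0)^{1/3},\qquad u=\ln\frac\tau\Lambda,\qquad\hat\alpha\equiv N\alpha=\frac{6\pi}{11u},
$$

where $\alpha$ now denotes the running coupling at the scale $\tau$. Equation (4.5) becomes

$$
3(\dot\tau+H\tau)=\mathcal A\,\dot\theta^2+9\mathcal B\,W^2,\qquad\mathcal A=\frac{\Gamma_{\rm sph}\,\tau}{2T^2s},\qquad\mathcal B=\frac{\zeta\,\tau}{Ts},
\tag{4.6}
$$

and $\mathcal A$ and $\mathcal B$ depend only on $u$.

The inequalities of sections 5.1–5.3 are exact consequences of these equations. To put numbers into them we use weak-coupling coefficients, for which $\tau\simeq T$. With $m_D^2=4\pi\hat\alpha T^2/3$, the sphaleron rate is [14]

$$
\Gamma_{\rm sph}=0.63\,L\,(N^2-1)N^3\alpha^5T^4,\qquad L+\ln L=3.041+\ln\frac{m_D}{\hat\alpha T}.
$$

For $N=3$, the next-to-leading-log bulk viscosity is $\zeta=0.443\,\alpha^2T^3/\ln(7.14\,T/m_D)$ [15]. In leading-order kinetic theory, $N$ enters only through $\hat\alpha$ and the multiplicity $N^2-1$. Thus

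$$
\mathcal A=\frac{0.359\,L\,\hat\alpha^5}{N^2},\qquad\mathcal B=\frac{7.0\times10^{-3}\,\hat\alpha^2}{\ln(7.14\,T/m_D)} .
\tag{4.7}
$$

We restrict to $\hat\alpha\le0.3$, which includes the choice $N=3$, $\alpha=0.1$ of [1]. A star marks values at this endpoint:

$$
u_*=5.71,\qquad L_*=3.20,\qquad\mathcal A_*=2.79\times10^{-3}/N^2,\qquad\mathcal B_*=3.4\times10^{-4}.
$$

Both $u^2\mathcal A$ and $u^2\mathcal B$ decrease with $u$.

Finally, a local friction term requires the plasma to keep up with the changing coupling. The coupling felt by a comoving thermal mode changes at the rate $d\ln\alpha/dt=W/u$. We require this to be below the thermalization rate $10\hat\alpha^2T$ adopted in [1, 16]. Then $|\Pi|/Ts\le30\hat\alpha^2u\mathcal B$, which gives

$$
|\Pi|\le\delta(u)\,Ts,\qquad\delta(u)=\delta_*\,(u_*/u)^3,\qquad\delta_*=5.3\times10^{-3}.
\tag{4.8}
$$

In particular, (2.4) holds.

## 5 Analytic results for the background equations

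### 5.1 Entropy produced by the dilaton

Let $\Sigma=\ln(a^3s)$. By (4.5), $\Sigma$ never decreases, and the viscous part of its growth is $\dot\Sigma_\chi=9\zeta W^2/Ts$.

Consider any solution with $u\ge u_*$ that obeys (4.8). Suppose that the stage of interest splits into $n$ intervals on each of which $\Lambda$ is monotonic. In the model (2.1), this means that $\chi$ reverses direction $n-1$ times. We assume nothing about $V$, $G_{IJ}$ or $\mathcal F$.

Define $I(u)=3\int_u^\infty\delta\,du$, so that $0<I\le I_*=\frac32\delta_*u_*<0.046$. Using (4.8) and the identity $\dot u=\dot\Sigma/3-W$, we have

$$
\dot\Sigma_\chi=\frac{3|\Pi||W|}{Ts}\le3\delta|W|,\qquad3\delta W=\dot I+\delta\,\dot\Sigma .
\tag{5.1}
$$

Where $\Lambda$ is nondecreasing, $W>0$, and so $\dot\Sigma_\chi\le\dot I+\delta_*\dot\Sigma$. Where $\Lambda$ is nonincreasing, $W\le H$ and hence $|W|\le2H-W$. This gives $\dot\Sigma_\chi\le6\delta_*H-\dot I$. On each interval the total derivative contributes at most $I_*$. Summing over the intervals,

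$$
\boxed{\ \Delta\Sigma_\chi\le nI_*+\delta_*\,(\Delta\Sigma+6\Delta N_e).\ }
\tag{5.2}
$$

Take sixty e-folds during which $\tau$ falls by at most a factor of 100, so that $\Delta\Sigma\ge166$. Then

$$
\Delta\Sigma_\chi/\Delta\Sigma\le0.017+2.8\times10^{-4}\,n .
$$

For $n\le10$, the axion supplies more than 98% of $\Delta\Sigma$ in every such solution. To supply half, the dilaton would have to reverse direction more than 1700 times.

If the axion is frozen, then $\Delta\Sigma=\Delta\Sigma_\chi$, and (5.2) gives

$$
\tau_f/\tau_i\le\exp\,(0.016\,n-0.989\,\Delta N_e).
\tag{5.3}
$$

The bath cools almost as if it were decoupled. The dilaton can still dominate the potential energy while the axion heats the plasma, as in figure 4 of [1].

The same conclusion follows from the unresummed equations of [1] within their own domain. For $N=3$ and $\alpha=0.1$, their dilaton friction gives

$$
\dot\Sigma_\chi=\frac{(12\pi\alpha)^2}{16\,h_0\ln(1/\alpha)}\,\frac{\dot y^2}{(1+cy)T}=\frac{0.055\,\dot y^2}{(1+cy)T}.
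$$

Impose $|y|\le1$ and $|\dot y|\le10\hat\alpha^2T$. Since $y$ has a fixed sign, integration gives $\Delta\Sigma_\chi\le0.057\,n$ for all $\lambda_i$.

### 5.2 A ceiling on the temperature

We now allow any number of reversals. At each time, let $\sigma$ be the smallest number such that

$$
\mathcal A\,\dot\theta^2+18\mathcal B\,(\dot\Lambda/\Lambda)^2\le\sigma\,|\dot\varphi|^2/M^2
$$

for all velocities. For a single axion with friction coefficient $\Upsilon$, this is $\sigma\simeq M^2\Upsilon/s$.

Insert $W^2\le2H^2+2(\dot\Lambda/\Lambda)^2$ into (4.6) and use (2.4). For $x=\tau/H$ we find

$$
x'\le-(1-\epsilon)\,x+\tfrac23\sigma\epsilon+x_\zeta,\qquad x_\zeta=6\mathcal B_*<2.1\times10^{-3}.
\tag{5.4}
$$

If $\epsilon\le\epsilon_0<1$ and $\sigma\le\sigma_0$, this integrates to

$$
\boxed{\ x\le x_{\max}+(x_i-x_{\max})\,e^{-(1-\epsilon_0)\Delta N_e},\qquad x_{\max}=\frac{\frac23\sigma_0\epsilon_0+x_\zeta}{1-\epsilon_0}.\ }
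\tag{5.5}
$$

For a single slowly rolling axion, $x_{\max}$ reduces to the equilibrium temperature of [4, 5]. Equation (5.5) shows that kinetic mixing, turns and oscillations cannot raise it.

The pointwise conditions on $\epsilon$ and $\sigma$ can be removed. Suppose only that $x\ge x_w>x_\zeta$ throughout a stage. Dividing (5.4) by $x-x_\zeta$ gives

$$
1+[\ln(x-x_\zeta)]'\le\epsilon\,\frac{x+\frac23\sigma}{x-x_\zeta}\le\epsilon\,\frac{x_w+\frac23\sigma}{x_w-x_\zeta}.
$$

Since $\epsilon\,dN_e=-dH/H$, we arrive at

$$
\boxed{\ \Delta N_e\le\ln\frac{x_i-x_\zeta}{x_f-x_\zeta}+\int_{H_f}^{H_i}\frac{x_w+\frac23\sigma}{x_w-x_\zeta}\,\frac{dH}{H}.\ }
\tag{5.6}
$$

The first term describes the redshifting of a pre-existing bath. We call a warm stage *sustained* if $x\ge1$ throughout and $x_f\ge x_i$. A sustained stage with $\sigma\le\sigma_0$ must have

$$
\bar\epsilon\ge\frac{1-x_\zeta}{1+\frac23\sigma_0}.
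\tag{5.7}
$$

This argument also applies to the equations of [1] as written, with $x_\zeta=0$. Their heterotic couplings obey $\lambda_4^2e^{\lambda_1\chi/M}=y^2/96$, and their friction coefficients then give $\sigma=0.78\,y^2(1+cy)^{-2/3}$. For $|y|\le1$ we have $\sigma<0.85$, so a sustained warm stage needs $\bar\epsilon>0.63$.

### 5.3 Exact solutions that attain the ceiling

For holomorphic $\mathcal F$, define the decay constant by $M/f=8\pi^2\lambda\,{\rm Re}\,\mathcal F$. By (3.1) and (4.1),

$$
\dot\theta^2+b^2(\dot\Lambda/\Lambda)^2\le|\dot\varphi|^2/f^2,\qquad\sigma=\max\big(\mathcal A,\,18\mathcal B/b^2\big)\,M^2/f^2 .
\tag{5.8}
$$

The first relation is an equality when there is one complex modulus. The maximum equals $\mathcal A$ at $u=u_*$.

Take $\mathcal F=S+\beta\mathcal T$ with $S$ frozen and $\beta\ne0$. We look for solutions with $u=u_*$ and constant $x\ge1$. Then $\Lambda=xHe^{-u_*}$ fixes $\chi$, and hence $f$, as a function of $H$. We work on a closed range of $H$ in which this gives ${\rm Re}\,\mathcal T>0$ and

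$$
w+b^2f^2/M^2<2,\qquad w\equiv Ts/(M^2H^2).
$$

Since $W=(1-\epsilon)H$, eq. (4.6) and the second equation in (4.4) become

$$
\mathcal A\,\theta'^2=3x(1-\epsilon)-9\mathcal B(1-\epsilon)^2,
$$

$$
2\sigma\epsilon=3x(1-\epsilon)-9\mathcal B(1-\epsilon)^2+\mathcal Ab^2\epsilon^2+\sigma w\left[1-\frac{3\mathcal B(1-\epsilon)}{x}\right].
\tag{5.9}
$$

The second relation is quadratic in $\epsilon$. Its left side is smaller than its right side at $\epsilon=0$ and larger at $\epsilon=1$. It therefore has exactly one root $\epsilon(H)$ in $(0,1)$, and this root is simple and hence smooth. The first relation then gives $\theta'>0$, so the trajectory is a smooth curve without self-intersections.

On this curve we define $V$ by the Friedmann equation, and its normal derivative by the normal component of (4.3). These data extend to a smooth potential. The tangential component of (4.3) follows from (4.4) and (4.5) by energy conservation. Condition (4.8) also holds, because $3\mathcal B_*/x<\delta_*$. We thus have an exact solution.

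Equation (5.9) implies $\epsilon\le(3x+\mathcal Ab^2+\sigma w)/(3x+2\sigma)$. The duration of the solution therefore satisfies

$$
\Delta N_e\ge\int_{H_f}^{H_i}\frac{x+\frac23\sigma}{x+\frac13(\mathcal Ab^2+\sigma w)}\,\frac{dH}{H}.
\tag{5.10}
$$

Here $\mathcal A_*b^2=0.0375$, and $\sigma w/3x$ is, at leading order, the dissipation ratio $Q=\Upsilon/3H$. Thus (5.6) is attained up to a relative correction $0.015/x+Q$.

To this accuracy, $\sigma\ge3x(1-\epsilon)/2\epsilon$ is the threshold for maintaining $T/H=x$. We make no claim that these solutions are stable, or that their potentials follow from a superpotential.

### 5.4 Beyond linear response

The preceding results use linear friction, whose range of validity is in question [8, 9]. We now drop both this law and thermal equilibrium.

Instead we treat the gauge field as classical, with arbitrary amplitude and spatial dependence in a periodic comoving box. It may exchange energy with massless charged particles, such as hard gluons, which couple to the moduli only through it. The metric and moduli are sourced by spatial averages. In this description, $\mathcal F=Z+iY$ is the coupling at a fixed scale $\mu$ characteristic of the bath.

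In conformal time $\eta$ and temporal gauge, the comoving fields obey

$$
\partial_\eta\mathbf B=-\mathbf D\times\mathbf E,\qquad Z\,\partial_\eta\mathbf E+(\partial_\eta Z)\,\mathbf E+(\partial_\eta Y)\,\mathbf B=Z\,\mathbf D\times\mathbf B-\mathbf J .
$$

Their energy is $\mathcal E=\frac Z2\langle\mathbf E^2+\mathbf B^2\rangle$, with colour sums understood. The curl terms cancel on integration by parts, leaving

$$
\partial_\eta\mathcal E+\langle\mathbf J\cdot\mathbf E\rangle=-\tfrac12\,{\rm Re}\left[\partial_\eta\bar{\mathcal F}\,\big\langle(\mathbf E+i\mathbf B)^2\big\rangle\right].
$$

The term $\langle\mathbf J\cdot\mathbf E\rangle$ is the rate at which the particles gain comoving energy. The left side is therefore $\partial_\eta(a^4\rho)$, where $\rho$ is the energy density of the whole bath. Using $|(\mathbf E+i\mathbf B)^2|\le\mathbf E^2+\mathbf B^2$, $\mathcal E\le a^4\rho$, (3.1) and (2.4), we get

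$$
\left|\frac{d}{dt}\ln(a^4\rho)\right|\le\frac{|\dot{\mathcal F}|}{{\rm Re}\,\mathcal F}\le\lambda\sqrt{2\epsilon}\,H .
\tag{5.11}
$$

The growth of the comoving energy is limited by the hyperbolic length of the path traced by the complex coupling. A related bound on friction in terms of the energy of a fermionic bath appears in [17].

Let $\lambda_0$ be the largest value of $\lambda$ along the trajectory. Integrating (5.11) with the Cauchy–Schwarz inequality, we finally have

$$
\boxed{\ \Delta\ln\frac{\rho}{H^4}\le-\left[4(1-\bar\epsilon)-\lambda_0\sqrt{2\bar\epsilon}\,\right]\Delta N_e .\ }
\tag{5.12}
$$

If $\mathcal F$ is holomorphic with positive real part, (3.3) gives $\lambda_0\le\sqrt k$. Maintaining $\rho/H^4$ then requires

$$
\bar\epsilon\ge\frac34\quad(S\text{ frozen}),\qquad\bar\epsilon\ge\frac{9-\sqrt{17}}{8}\simeq0.61\quad(S\text{ dynamical}).
\tag{5.13}
$$

For a general holomorphic $\mathcal F$, the trajectory must reach a point where $\tanh(D/2)\le\sqrt{2k\bar\epsilon}/[4(1-\bar\epsilon)]$. With $S$ frozen and $\bar\epsilon\ll1$, such a point is within a proper distance $M\sqrt{\bar\epsilon/2}$ of infinite coupling or of a singularity.

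The first inequality in (5.11) is optimal. Take $SU(2)$, constant $Z$ and $A^a_i=\psi\,\delta^a_i$, as in chromo-natural inflation [18]. The field equation is

$$
\partial_\eta^2\psi+2\psi^3=\psi^2\,\partial_\eta Y/Z ,
$$

and it is solved by $\psi=-1/\eta$ with $\partial_\eta Y/Z=4\psi$. For constant $\epsilon$, this solution has $\rho\propto H^4$ and $|\dot{\mathcal F}|/Z=4(1-\epsilon)H$, so equality holds.

We can also compare the two descriptions. By (5.11), an axion that maintains a slow-roll bath needs $|\theta'|\gtrsim8\pi/\alpha$, whereas the linear law gives $\theta'^2\simeq3x/\mathcal A$. At $\hat\alpha=0.3$ these are compatible only for $x\gtrsim6.5$. The solutions of section 5.3 should be given a physical interpretation only above this value.

### 5.5 Heterotic couplings with running

Running strengthens the gauge coupling in the bath and so weakens the bounds. Suppose that $\lambda\le\sqrt k$ at $\mu_0$, which includes every $\beta\ge0$. Let $\ell\ge0$ be an upper bound on $\ln(\mu_0/\tau)$. During a warm stage one can take $\ell=\ln(\mu_0/H_f)$.

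From (4.1) we have $M/f=\lambda b\ln(\mu_0/\Lambda)\le\sqrt k\,b\,(u+\ell)$. Since $u^2\mathcal A$ and $u^2\mathcal B$ decrease with $u$, eq. (5.8) gives, for every $N$,

$$
\sigma\le0.0375\,k\,(u_*+\ell)^2 .
\tag{5.14}
$$

In the classical description, running to the scale $\mu$ subtracts the constant $(b/8\pi^2)\ln(\mu_0/\mu)$ from $\mathcal F$. This multiplies $\lambda$ by $\ln(\mu_0/\Lambda)/\ln(\mu/\Lambda)$. If $\hat\alpha(\mu)\le0.3$ and $\ln(\mu_0/\mu)\le\ell$, then $\lambda_0\le\sqrt k\,(1+\ell/u_*)$.

The resulting limits are listed below. The first entry of each pair has $S$ frozen and the second has $S$ dynamical.

| $\ell$ | upper bound on $\sigma$ | lower bound on $\bar\epsilon$ from (5.7) | lower bound on $\bar\epsilon$ from (5.12) |
|---|---|---|---|
| 0 | 0.82, 2.5 | 0.64, 0.37 | 0.75, 0.60 |
| 11 | 7.0, 21 | 0.17, 0.066 | 0.43, 0.25 |
| 16 | 12, 36 | 0.11, 0.040 | 0.35, 0.18 |

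The last row covers $H\gtrsim10^{-7}\mu_0$. Even there, the model of [1] cannot sustain a warm stage with $\bar\epsilon<0.11$. The logarithmic approximation to $\zeta$ is rough at these couplings [15], but the table is unchanged at this accuracy if $\zeta$ is up to five times larger.

For a negative threshold correction, $-1<y<0$, eq. (3.2) gives $M^2/f^2\le\frac83(2\pi/\alpha_0)^2$. Here $\alpha_0=1/(4\pi\,{\rm Re}\,S)$ is the tree-level coupling. Irrespective of running,

$$
\sigma\le\frac{184}{N^2\,(25\alpha_0)^2},
\tag{5.15}
$$

and the bound is four times smaller when $S$ is frozen. For $\alpha_0\ge1/25$ we obtain $\sigma\le46$ for all $N\ge2$.

A much larger $\sigma$ needs a very weak tree-level coupling whose inverse is nearly cancelled by the threshold correction. In that region the construction of section 5.3 does give slow-roll solutions.

## 6 Comments on the cosmological perturbations

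This section, unlike the previous one, works at leading order in slow roll. It also assumes an effectively single-field spectrum, as in section 6 of [1].

For $\epsilon\le0.1$, $\sigma\le46$ and $H\le2\times10^{-5}M$, the ceiling (5.5) gives $Q\lesssim\sigma h_0x^3H^2/3M^2<10^{-6}N^2$. The spectra then reduce to

$$
P_{\mathcal R}=\left(\frac{H^2}{2\pi|\dot\varphi|}\right)^2(1+2n_{\rm occ}),\qquad P_T=\frac{2H^2}{\pi^2M^2}.
$$

The inflaton occupation number is at most thermal, so $1+2n_{\rm occ}\le\coth(1/2x)$. For a stationary bath, (4.6) gives $\sigma|\dot\varphi|^2/(M^2H^2)\ge3x$, neglecting $x_\zeta$. For $x\ge1$, the tensor-to-scalar ratio therefore obeys

$$
r\ge\frac{24}{\sigma}\,x\tanh\frac1{2x}\ge\frac{11}{\sigma}.
\tag{6.1}
$$

The limit $r<0.036$ [19] requires $\sigma\gtrsim300$ in the weak regime. For $N=3$, $\alpha=0.1$ and $|y|\ll1$, this means $f\lesssim10^{-3}M$, or $|\lambda_4|e^{\lambda_1\chi/2M}\gtrsim2$. The two axion-heated benchmarks of [1] meet this condition at their initial points, but their couplings are not heterotic.

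For heterotic couplings, the amplitude $P_{\mathcal R}=2.1\times10^{-9}$ fixes $H$ in terms of $r$, so we may take $\ell=9.2+\frac12\ln(1/r)$. The resulting upper bound on $r\sigma$ from (5.14) increases with $r$ and is below $0.75$ at $r=0.036$. For a negative threshold correction with $\alpha_0\ge1/25$, eq. (5.15) gives $r\sigma<1.7$. Both contradict (6.1). Under these assumptions, the observed modes cannot have left the horizon during a warm stage, for any potential.

## 7 Conclusion

We have turned the numerical preference for the axion found in [1] into a bound on every weakly coupled, near-equilibrium solution. Unless it oscillates many times, the dilaton produces almost none of the entropy, whatever its coupling or potential. The dilaton-heated benchmarks of [1] rely on extrapolating the thermal free energy far beyond its linear range.

The axion can heat the bath, but only above a sharp threshold in $\sigma$. Holomorphy keeps heterotic couplings far below the value needed for $\epsilon\sim10^{-2}$, except close to a strong-coupling locus or a singularity. For a classical gauge field this obstruction holds for any response of the plasma, and so it does not depend on the open questions about sphaleron friction at large bias.

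Several cases are not excluded. These are a plasma near its confinement scale, a nearly cancelled gauge kinetic function, and Kähler geometries that are not products of half-planes. We have also not treated non-holomorphic threshold corrections or additional dissipative sectors. Equations (5.6) and (5.12) extend to the first four of these cases within their respective descriptions, once $\sigma$, $x_\zeta$ and $\lambda$ are recomputed, and they give the values that a successful construction must reach.
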